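\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\M}{\mathsf M}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Static avalanches of the directed polymer have exponent $4/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground state of an elastic line in a random medium, held in a parabolic well,
follows the well by jumps known as static avalanches. For short-range disorder in
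the plane, their sizes are predicted to obey a power law with the Narayan--Fisher
exponent $4/5$, and the correlator of the pinning force is predicted to have a linear
cusp. We prove both predictions for the directed landscape, the scaling limit of the
zero temperature directed polymer. The ground state is locally a step function of the
position of the well, the intensity of avalanches of size at most $s$ is $s^{1/5}$ up
to logarithmic factors, and the slope of the cusp is minus half the second moment of
the sizes. We also show that these avalanches are the limits of those of Exponential
last passage percolation. The proofs combine an exact sum rule, obtained by shearing
the environment, with a quantitative coalescence estimate for nearly geodesic paths.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

An elastic interface in a disordered medium does not respond smoothly to a force. It
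stays pinned for a while, and then a portion of it jumps to another position of equal
energy. To observe this in equilibrium, one places the interface in a parabolic well
and follows its ground state as the center $w$ of the well is moved. The jumps are
called shocks or \emph{static avalanches}, and the area swept by a jump is its size.

The physics literature makes two central predictions about this process. The first
comes from Fisher's functional renormalization group \cite{F}: at large scales, the
covariance $\Delta(w)$ of the pinning forces at two positions of the well at distance
$w$ has a \emph{linear cusp} at $w=0$. The cusp was attributed to shocks in
\cite{BBM}, and was measured numerically in \cite{MLW}. The second is that the density
of small avalanches of size $S$ behaves like $S^{-\tau}$, where
\begin{equation}\label{eq:NF}
\tau=2-\frac{2}{d+\zeta}
\end{equation}
for an interface of dimension $d$ and roughness exponent $\zeta$. This relation was
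proposed by Narayan and Fisher \cite{NF} for the depinning transition. Its equilibrium
version was conjectured in \cite{LMW,LW}, where it was checked to first order in a
formal expansion in $4-d$ and compared with simulations.

The basic example is a line in the plane with short-range (``random bond'') disorder,
that is, the directed polymer at zero temperature. Here $d=1$ and $\zeta=2/3$, so that
\eqref{eq:NF} reads $\tau=4/5$. To our knowledge neither prediction has been proved in
this case. One obstacle is that the well destroys the exact solvability on which most
fine results about directed polymers rest. In this article we prove both predictions
for the scaling limit of the model, which we now introduce.

\subsection{Directed landscape in a parabolic well}

The directed landscape \cite{DOV} is a random continuous function $\cL$ on
$\R^4_\uparrow=\{(x,s;y,t):s<t\}$, satisfying
$\cL(x,r;z,t)=\max_y[\cL(x,r;y,s)+\cL(y,s;z,t)]$ for $r<s<t$. A \emph{path} is a
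continuous real function on an interval. The length of $\gamma:[s,t]\to\R$ is
\[
\|\gamma\|=\inf_{s=t_0<\dots<t_k=t}\ \sum_{i=1}^k
\cL(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i),
\]
and $\gamma$ is a geodesic if $\|\gamma\|=\cL(\gamma(s),s;\gamma(t),t)$. The length is
the negative of the elastic and disorder energy of the line. With a well centered at
$w$, the quantity to be maximized is
\begin{equation}\label{eq:H}
\|\gamma\|-\int(\gamma(t)-w)^2\,dt .
\end{equation}
A \emph{ground state} for $w$ is a path $\gamma:\R\to\R$ of at most polynomial growth
whose restriction to each compact interval maximizes \eqref{eq:H} among paths with the
same endpoints.

\subsection{Pre-limiting model: Exponential LPP}

Let $\{\omega_p\}_{p\in\Z^2}$ be i.i.d.\ $\mathrm{Exp}(1)$ variables. For $n\ge1$ we
rescale the lattice by
\[
(i,j)\mapsto(x,t)=\big(2^{-5/3}n^{-2/3}(i-j),\ (i+j)/(2n)\big).
\]
An up-right lattice path then becomes a piecewise linear path $\gamma$. We set
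$\|\gamma\|_n=2^{-4/3}n^{-1/3}\sum(\omega_p-2)$, the sum being over its vertices other
than the first. For an integer $N\ge1$, let $\Gamma^{n,N}_w$ be the highest maximizer
of $\|\gamma\|_n-\int(\gamma-w)^2$ among lattice paths from $(0,-N)$ to $(0,N)$. In
lattice units, this is last passage percolation (LPP) in a well of stiffness of order
$n^{-2}$.

\subsection{Main results}

Our first result says that the ground state moves only by isolated local jumps.

\begin{theorem}\label{thm:step}
Almost surely the following holds. For every $w\in\R$ there are one or two ground
states. If there are two, they are strictly ordered on a bounded open interval and
agree outside it. Denote the lower and the upper ground state by $\gamma_{w-}$ and
$\gamma_w$. Then $w\mapsto\gamma_w$ is non-decreasing, and for each compact interval
$I$, the map $w\mapsto\gamma_w|_I$ is a right-continuous step function with finitely
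many jumps on each bounded set.
\end{theorem}

When $\gamma_{w-}\ne\gamma_w$ we say that there is an \emph{avalanche} at $w$. Its
profile is $r=\gamma_w-\gamma_{w-}$, its support is $J=\{r>0\}$, and its size is
$S=\int r$. The avalanches form a point process which is stationary in both $w$ and
$t$. Let $\M$ be its intensity: $\M[f]$ is the expected sum of $f(r)$ over the
avalanches with $w\in[0,1)$ and $\inf J\in[0,1)$.

\begin{theorem}\label{thm:NF}
The measure $\M$ is finite and $\M[S]=1$. There is a constant $C$ such that, for all
small enough $s>0$,
\[
s^{1/5}\log^{-C}(1/s)\ \le\ \M(S\le s)\ \le\ s^{1/5}\log^{C}(1/s).
\]
\end{theorem}

This is the prediction $\tau=4/5$ in integrated form. The force exerted by the well is
proportional to $w-\gamma_w(t)$, so its covariance per unit length is, up to a
constant factor,
\[
\Delta(w)=\int_\R\Cov(\gamma_0(0),\gamma_w(t))\,dt .
\]

\begin{theorem}\label{thm:cusp}
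This integral converges absolutely for every $w$. We have $0<\M[S^2]<\infty$, and
\[
\Delta(w)=\Delta(0)-\tfrac12\M[S^2]\,|w|+o(|w|)\qquad\text{as }w\to0 .
\]
\end{theorem}

The value of the slope is the one predicted in \cite{LMW}. If the integral in
\eqref{eq:H} is multiplied by $m^2$, then by scaling the intensity of sizes at most
$s$ becomes $m^{5/3}\M(S\le m^{5/3}s)$, and the force correlator becomes
$m^{5/3}\Delta(m^{2/3}w)$. Thus $\Delta$ is the fixed point function studied in
\cite{MLW}. Our last result connects these objects with the lattice.

\begin{theorem}\label{thm:lpp}
The landscape and the LPP models can be coupled so that the following holds almost
surely. For each $T>0$ and all large enough $N$, as $n\to\infty$ the map
$w\mapsto\Gamma^{n,N}_w|_{[-T,T]}$ converges to $w\mapsto\gamma_w|_{[-T,T]}$ in the
Skorokhod $J_1$ topology on functions from $[0,1]$ to $C([-T,T])$.
\end{theorem}

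In particular each avalanche of the landscape is the limit of a single jump on the
lattice. We do not remove the logarithms in Theorem \ref{thm:NF}, and we do not
estimate the number of lattice avalanches whose rescaled size vanishes with $n$.

We now discuss related work. The closest rigorous result we know is due to Sornette
and Zaccagnino \cite{SZ}. They drive a geodesic of Exponential LPP by translating its
endpoints, with no well, and obtain the exponent $7/5$ from coalescence estimates. The
small rearrangements there occur next to the endpoints, whereas ours are exchanges
between tied paths in the bulk. Our main tool is the invariance of the environment
under shears, known as statistical tilt symmetry. Hwa and Fisher \cite{HF} used it to
predict the density of low energy excitations, and Le Doussal \cite{LD} used it in a
non-rigorous theory relating such excitations to shocks. Our sum rule is a zero
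temperature relative of their identities. The symmetry is used rigorously in
\cite{DEHP} to relate the height and the energy of minimal surfaces.

\subsection{Idea of proof}

Suppose that the center of the well is allowed to depend on time, and equals $v(t)$.
Tilt symmetry shows that the \emph{mean} displacement of the ground state is exactly
the solution $a$ of $a-\ddot a=v$, as if there were no disorder. In particular, a push
of strength $\epsilon$ on a time interval of length $\ell$, balanced by opposite
pushes nearby, sweeps a mean area of order $\epsilon\ell^3$. Such a push profits from
every short avalanche in the interval that a global shift by $\epsilon/2$ would
trigger. It follows that avalanches of duration at most $\ell$ carry a total size
$O(\ell^2)$ per unit of $w$ and of time. If these have size about $\ell^{5/3}$, their
intensity is at most about $\ell^{1/3}=s^{1/5}$.

For the lower bound we show that the avalanches account for the entire response to an
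infinitesimal push. This gives an exact formula for their mean power spectrum.
Avalanches much shorter or much longer than $\ell$ contribute too little at frequency
$1/\ell$, so there must be enough of duration about $\ell$.

Both arguments need to know that an avalanche cannot be long and thin. The principle
that geodesics which stay close must meet appears in \cite{BHS,GH,GZ}. The proof in
\cite[Section 5]{GZ} conditions on one geodesic and applies the FKG inequality. We
need a statement which holds for all positions of the well at once, for paths that are
only nearly geodesic. We obtain it from an idea of Hammond \cite{Ham}: two disjoint
competitive paths with nearby endpoints force the top two Airy points to be close.

\subsection*{Organization of the remaining text}
Section \ref{sec:prelim} collects known results and elementary facts. Section
\ref{sec:gs} constructs the ground states, assuming a regularity and coalescence
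estimate (Proposition \ref{prop:geo}). Theorems \ref{thm:step} and \ref{thm:NF} are
proved in Section \ref{sec:aval}, Theorem \ref{thm:cusp} in Section \ref{sec:cusp},
and Theorem \ref{thm:lpp} in Section \ref{sec:lpp}. Section \ref{sec:geo} proves
Proposition \ref{prop:geo}, using a bound for the Airy point process from the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The letters $C,c$ denote positive constants that may change between occurrences. We
call a random variable $X$ \emph{tame} if $\PP[|X|>x]\le Ce^{-x^c}$ for all $x>0$. For
a family of variables, the constants are required to be uniform. We write
$\ip fg=\int fg$ and $\hat f(k)=\int e^{-ikt}f(t)\,dt$. The Green function of
$1-\partial_t^2$ is $G(t)=\frac12e^{-|t|}$.

\subsection{Properties of the directed landscape}

\begin{lemma}[{\cite[Sections 10 and 13]{DOV}}]\label{lem:DL}
The restrictions of $\cL$ to time intervals with disjoint interiors are independent.
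Its law is invariant under translations of space and time. For $q>0$ and $\theta\in\R$,
both
\[
q^{-1}\cL(q^2x,q^3s;q^2y,q^3t)\quad\text{and}\quad
\cL(x+\theta s,s;y+\theta t,t)+2\theta(y-x)+\theta^2(t-s)
\]
have the law of $\cL$. Almost surely, geodesics exist for all
$u=(x,s;y,t)\in\R^4_\uparrow$. There is a tame variable $R\ge1$ such that for all $u$,
\begin{equation}\label{eq:shape}
\Big|\cL(u)+\frac{(x-y)^2}{t-s}\Big|\le
R\,(t-s)^{1/3}\log^2\Big(2+|u|+\frac1{t-s}\Big).
\end{equation}
\end{lemma}

For ordered pairs $\bx,\by\in\R^2$, let $\cL_2(\bx,s;\by,t)$ be the supremum of
$\|\pi_1\|+\|\pi_2\|$ over paths $\pi_i$ from $(x_i,s)$ to $(y_i,t)$ which are disjoint
on $(s,t)$. Being a function of path lengths, it inherits the above symmetries. Put
\[
g(x,s;y,t)=2\cL(x,s;y,t)-\cL_2((x,x),s;(y,y),t).
\]

\begin{lemma}[{\cite[Theorem 1.6, Corollary 1.9, Lemma 6.7]{DZ}}]\label{lem:two}
For fixed arguments, $g(x,s;y,t)$ has the law of $(t-s)^{1/3}(\cA_1-\cA_2)$, where
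$\cA_1>\cA_2$ are the top two points of the Airy point process. There is a variable
$R_2$ with $\PP[R_2>x]\le Ce^{-cx}$ such that for all $\bx,\by$,
\[
\cL_2(\bx,0;\by,1)\ge-|\bx-\by|^2-R_2(1+|\bx|+|\by|).
\]
\end{lemma}

The following standard consequence of the determinantal structure is proved in the
appendix.

\begin{lemma}\label{lem:gap}
For all $\epsilon>0$ we have $\PP[\cA_1-\cA_2\le\epsilon]\le C\epsilon^{5/2}$.
\end{lemma}

\subsection{Convergence of Exponential LPP}
For rescaled lattice points $p,q$, let $\cL_n(p;q)$ be the maximum of $\|\gamma\|_n$
over lattice paths from $p$ to $q$. It satisfies the reverse triangle inequality.

\begin{theorem}[{\cite[Section 13]{DV}}]\label{thm:DV}
There is a coupling of $\cL$ with one copy of the weights for each $n$ such that,
almost surely, $\cL_n-\cL\to0$ uniformly over the pairs of rescaled lattice points in
any compact subset of $\R^4_\uparrow$.
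\end{theorem}

Taking $j/n$ as the time coordinate changes ours by $O(n^{-1/3})$ on compact sets, and
gives an equivalent statement.

\subsection{Optimal paths}
For a path on a compact interval $I$ and a signed measure $\phi$ on $I$ of finite
total variation $|\phi|$, define
\[
H_\phi(\gamma)=\|\gamma\|-\int\gamma^2\,dt+2\int\gamma\,d\phi .
\]
We call $\gamma$ \emph{optimal}, or an \emph{optimizer}, if it maximizes $H_\phi$ among
paths with its endpoints. A \emph{well} is a bounded continuous function $v$,
identified with the measure $v\,dt$. Then $H_v(\gamma)$ differs from
$\|\gamma\|-\int(\gamma-v)^2$ by a constant, and ground states for $v$ are defined as
before. Length is additive under concatenation. Hence a piece of an optimal path is
optimal, and it can be exchanged for any other optimal piece with the same endpoints.

\begin{lemma}\label{lem:compact}
Let $I\subset[-K,K]$, where $K\ge1$.
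\begin{enumerate}
\item[(i)] Optimizers exist for all $\phi$ and all endpoint values $x,y$. They and the
geodesics satisfy $\max|\gamma|\le CK^C(R+|x|+|y|+|\phi|)$. They form a precompact
subset of $C(I)$ when $x,y,|\phi|$ are bounded.
\item[(ii)] If $\gamma_n$ is optimal for $v_n$, and $\gamma_n\to\gamma$ and $v_n\to v$
uniformly, then $\gamma$ is optimal for $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a path on $I=[s,t]$ with endpoint values $x,y$, let $M=\max|\gamma|$,
and let $\bar\gamma$ be $\gamma$ minus its linear interpolation. Take
$s\le s'<t'\le t$. Using this partition in the definition of length, and applying
\eqref{eq:shape} to each piece and to $I$, we get
\begin{equation}\label{eq:holder}
\frac{(\bar\gamma(t')-\bar\gamma(s'))^2}{t'-s'}\le
\cL(x,s;y,t)-\|\gamma\|+CRK^2(1+M).
\end{equation}
With $s'=s$ this gives the stated bound for a geodesic $\pi$. If
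$H_\phi(\gamma)\ge H_\phi(\pi)$, then
\[
\cL(x,s;y,t)-\|\gamma\|\le\int\pi^2+2|\phi|(M+\max|\pi|).
\]
So \eqref{eq:holder} gives the stated bound on $M$, and then a uniform
H\"older-$\frac12$ bound. Length is an infimum of continuous functionals, hence upper
semicontinuous, and (i) follows.

For (ii), take an optimizer $\eta$ for $v$ with the endpoints of $\gamma$. Replace its
first and last pieces of duration $h$ by geodesics from and to the endpoints of
$\gamma_n$. By continuity of $\cL$ and (i), we get
$\liminf H_{v_n}(\gamma_n)\ge H_v(\eta)-O(h)$. Let $h\to0$ and use upper
semicontinuity.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\gamma,\gamma'$ be optimal on $I$ for wells $v\le v'$, with $\gamma\le\gamma'$ at
the endpoints. If $v<v'$, or if one of the two is the unique optimizer for its
problem, then $\gamma\le\gamma'$.
\end{lemma}

\begin{proof}
On a component $J$ of $\{\gamma>\gamma'\}$, the differences $H_v(\gamma)-H_v(\gamma')$
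and $H_{v'}(\gamma')-H_{v'}(\gamma)$ are non-negative, and their sum is
$2\int_J(v'-v)(\gamma'-\gamma)\le0$. So $v=v'$ on $J$, and exchanging the two pieces
gives a second optimizer for each problem.
\end{proof}

\section{Ground states and tilt symmetry}\label{sec:gs}

The following is the only geometric input that we need. Its proof, in Section
\ref{sec:geo}, uses only Section \ref{sec:prelim}.

\begin{prop}\label{prop:geo}
There are constants $A,b_0$ such that for each $b\ge b_0$ the following holds with
probability at least $1-Ce^{-b^c}$. Write $\Lambda(h)=b+\log(1/h)$. Let
$\gamma,\gamma':[-5,5]\to[-b,b]$ be any two paths, each optimal for some well bounded
by $1$ in absolute value.
\begin{enumerate}
\item[(i)] If $s,t\in[-3,3]$ and $0<h=|t-s|\le1$, then
$|\gamma(t)-\gamma(s)|\le h^{2/3}\Lambda(h)^2$.
\item[(ii)] If $\gamma<\gamma'$ on an open interval $J\subset[-3,3]$ of length $h\le1$,
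then $\int_J(\gamma'-\gamma)\ge h^{5/3}\Lambda(h)^{-A}$.
\end{enumerate}
\end{prop}

\subsection{Shearing the environment}
Fix $I=[s,t]$, and let $F(x,y;\phi)$ be the maximum of $H_\phi$ over paths on $I$ with
endpoint values $x,y$.

\begin{lemma}\label{lem:tilt}
Fix $x,y$ and a well $v$. Let $a$ solve $a-\ddot a=v$ with $a(s)=x$ and $a(t)=y$. Then
for a deterministic $\kappa$, as processes indexed by $\psi\in C(I)$,
\begin{equation}\label{eq:tilt}
F(x,y;v+\psi)\overset d=F(0,0;\psi)+2\ip a\psi+\kappa .
\end{equation}
The optimizer for $(x,y,v)$ is almost surely unique, and it has the law of $a$ plus the
optimizer for $(0,0,0)$.
\end{lemma}

\begin{proof}
First let $a$ be any piecewise linear function. On a piece where its slope is $\theta$,
translate and shear $\cL$ along $a$ as in Lemma \ref{lem:DL}. The pieces are
independent, so this produces a length functional $\|\cdot\|'$ with the law of
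$\|\cdot\|$, where $\|\gamma\|'=\|\gamma+a\|+2\int\dot a\,d\gamma+\int\dot a^2$. If
$\gamma$ vanishes at $s$ and $t$, then $\int\dot a\,d\gamma=-\int\gamma\,d\dot a$.
Therefore, jointly in $\phi$,
\[
F(a(s),a(t);\phi)\overset d=F(0,0;\phi+d\dot a-a\,dt)+2\int a\,d\phi-\int(\dot a^2+a^2).
\]
Now apply this to piecewise linear interpolants $a_n$ of the $C^2$ function $a$ in the
statement. The measures $d\dot a_n$ converge weakly to $\ddot a\,dt$, with bounded
total variation. By Lemma \ref{lem:compact} the optimizers stay in a compact set, on
which their integrals against these measures converge uniformly. So the identity
passes to the limit, and $\phi=v+\psi$ gives \eqref{eq:tilt}.

The convex function $\lambda\mapsto F(0,0;\lambda\psi)$ is differentiable at almost
every $\lambda$. By \eqref{eq:tilt}, the probability that it is differentiable at
$\lambda$ does not depend on $\lambda$, so it equals one. By \eqref{eq:tilt} again,
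$\lambda\mapsto F(x,y;v+\lambda\psi)$ is almost surely differentiable at $0$. Its
derivative is $2\ip\psi\gamma$ for every optimizer $\gamma$. Letting $\psi$ range over a
countable dense set proves both remaining claims.
\end{proof}

\subsection{Infinite volume}
For a well $v$, let $\gamma_v^N$ and $\beta_v^{N,\pm}$ be the optimizers on $[-N,N]$
whose two endpoint values both equal $0$ and $\pm e^{N/2}$, respectively.

\begin{prop}\label{prop:gs}
Fix a well $v$. Almost surely $\gamma_v^N$ converges locally uniformly to a ground
state $\gamma_v$, and the following hold.
\begin{enumerate}
\item[(i)] The variable $\sup_{N\ge5}\max_{[-5,5]}|\gamma^N_v|$ is tame, uniformly over
$|v|\le1$.
\item[(ii)] Almost surely, every ground state for any well $v'\le v$ lies below
$\gamma_v$, and every ground state for any $v'\ge v$ lies above it. In particular
$\gamma_v$ is the only ground state for $v$.
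\item[(iii)] We have $\gamma_v\overset d=\gamma_0+G*v$.
\end{enumerate}
\end{prop}

\begin{proof}
Constants here may depend on $\sup|v|$. Put $W_N=\beta_v^{N,+}-\beta_v^{N,-}$. By Lemmas
\ref{lem:order} and \ref{lem:tilt}, $W_N\ge0$ and
\begin{equation}\label{eq:W}
\E W_N(t)=2e^{N/2}\frac{\cosh t}{\cosh N}\le4e^{|t|-N/2}.
\end{equation}
Let $K$ be a large integer. On $\{R\le K\}$, Lemma \ref{lem:compact} gives
$|\gamma_v^N|\le\max(N,K)^{C}$ for all $N$. For $N\ge K$, both $\gamma_v^N$ and
$\gamma_v^{N+1}$ then lie between $\beta_v^{N,\pm}$, so they differ by at most $W_N$.
Thus $\gamma^N_v(t)$ converges almost surely for each $t$, and for $K\ge4|t|$,
\[
\PP\Big[\sup_{N\ge|t|}|\gamma_v^N(t)|>K^C+1\Big]\le\PP[R>K]+Ce^{-K/4}.
\]
Use this at integer times, and Lemma \ref{lem:compact} between them. We obtain (i),
locally uniform convergence, and optimality of the limit on compact intervals. Taking
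$K=4|t|$ and applying the Borel--Cantelli lemma gives polynomial growth.

By \eqref{eq:W}, almost surely $\beta_v^{N,\pm}(t)\to\gamma_v(t)$ for all rational $t$.
A ground state for $v'\le v$ grows polynomially, so by Lemma \ref{lem:order} it lies
below $\beta_v^{N,+}$ for all large $N$. This and the symmetric argument prove (ii).
Finally (iii) is the limit of Lemma \ref{lem:tilt}.
\end{proof}

For each real $w$, let $\gamma_{w-}$ and $\gamma_w$ be the monotone limits of $\gamma_q$
as rational $q$ increase and decrease to $w$. By Lemma \ref{lem:compact} and part (ii),
these are the lowest and the highest ground states for $w$. For fixed $w$ they agree
almost surely. By translation invariance, the law of the field $\gamma_w(t)-w$ is
invariant under shifts of $(w,t)$.

We next show that nearby wells share common points.

\begin{lemma}\label{lem:pinch}
There is $w_0\in(0,1)$ such that for each integer $N\ge1$ the following event
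$\mathcal P_N$ has probability at least $1-Ce^{-N^c}$. There are points $p_\pm$, with
time coordinates $t_-\in[-N,-N/2]$ and $t_+\in[N/2,N]$, which for every well
$|v|\le w_0$ lie on all ground states, and on all optimizers on $[-L,L]$ with
$N\le L\le N+1$ and endpoint values in $[-N,N]$.
\end{lemma}

\begin{proof}
Consider the ordered paths $\beta^{K,-}_{-w_0}\le\beta^{K,+}_{w_0}$. By Lemma
\ref{lem:tilt} and Proposition \ref{prop:gs}(i), their maxima in absolute value on
$[-5,5]$ are tame, uniformly in $K\ge5$ and $w_0<1$. Choose $b$ so that with probability
at least $3/4$ both are bounded by $b$ there and the event of Proposition
\ref{prop:geo} holds. On this event they either meet during $(0,1)$, or enclose an area
at least $b^{-A}$ over $(0,1)$. By Lemma \ref{lem:tilt} the mean of this area is at most
$2w_0+Ce^{-K/2}$. So we can fix $w_0$ such that they meet with probability at least
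$1/2$ for all large $K$. By Lemma \ref{lem:order}, the meeting point lies on every
optimizer on $[-K,K]$ with $|v|\le w_0$ and endpoint values in $[-e^{K/2},e^{K/2}]$.

Take $N$ large and $K=\lfloor\sqrt N\rfloor$. Each of $\pm[N/2,N]$ contains at least
$K/5$ disjoint intervals of length $2K$, and the translated meeting events in these
intervals are independent. So one occurs on each side, except with probability
$2\cdot2^{-K/5}$. It remains to bound the paths in question by $e^{K/2}$ at the ends of
these intervals. For the finite optimizers this holds on $\{R\le N\}$ by Lemma
\ref{lem:compact}. The ground states lie between $\gamma_{\pm w_0}$, whose values are
tame and stationary in time, so a union bound applies.
\end{proof}

Almost surely $\mathcal P_N$ holds for all large $N$. We call $p_\pm$ \emph{pinch
points}. By exchanging pieces, on $[t_-,t_+]$ the restrictions of the ground states for
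$v$ are exactly the optimizers from $p_-$ to $p_+$, whenever $v$ has a ground state.
The same is true for the optimizers of each finite problem in the lemma.

\subsection{At most two ground states}

\begin{lemma}\label{lem:nondeg}
Almost surely, for every $w$ the only ground states are $\gamma_{w-}$ and $\gamma_w$,
and the set where they differ is empty or a bounded interval.
\end{lemma}

\begin{proof}
A convex function of two variables has only countably many points at which the
subdifferential has non-empty interior, since these interiors are disjoint. Call such
points corners. We use this fact twice, for the problem on $[-L,L]$ with zero endpoint
values.

First consider $(w,\lambda)\mapsto F(0,0;w+\lambda\psi)$. By Fubini's theorem, for
almost every $\lambda$ there is almost surely no corner with second coordinate
$\lambda$. By \eqref{eq:tilt} the probability of this event does not depend on
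$\lambda$, so it holds at $\lambda=0$. Thus, almost surely, for all $w$ and all $\psi$
in a countable dense set, the points $(\ip1\gamma,\ip\psi\gamma)$ given by the
optimizers for $w$ are collinear. Suppose that $w$ has two optimizers. Exchanging them
on one component of the set where they differ, we find optimizers $\eta$ and $\eta+r$,
where $r$ is positive on an interval and zero elsewhere. By collinearity, every
optimizer is of the form $\eta+\theta r$.

Three such paths give three non-collinear points $(\int\gamma,\int\gamma^2)$, since
these lie on a parabola. After scaling $[-L,L]$ to $[-1,1]$, they therefore give a
corner with $\mu=L^2$ of the convex function
\[
(w,\mu)\mapsto\max_\gamma\Big(\|\gamma\|-\mu\int_{-1}^1\gamma^2+2w\int_{-1}^1\gamma\Big),
\qquad\mu>0 .
\]
So for almost every $L$, almost surely no $w$ has three optimizers. Choose such an $L$
in each interval $[N,N+1]$. Lemma \ref{lem:pinch} now gives the claim for $|w|\le w_0$,
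and stationarity gives it for all $w$.
\end{proof}

\section{The avalanche size exponent}\label{sec:aval}

Let $B$ be the least integer $b\ge b_0$ such that $|\gamma_{\pm w_0}|\le b$ on $[-5,5]$
and the event of Proposition \ref{prop:geo} holds. It is tame. Fix $C_1$ such that
$\PP[B>i^{C_1}]\le Ce^{-i^2}$ for all $i\ge1$.

Call an avalanche \emph{marked} if it occurs at some $w\in(0,w_0)$ and its support $J$
meets $[0,2]$. It has \emph{class} $j\ge1$ if $2^{-j-1}<|J|\le2^{-j}$, and class $0$ if
$|J|>1/2$. By Proposition \ref{prop:geo}, a marked avalanche of class $j$ satisfies
\begin{equation}\label{eq:class}
\int_{-3}^3r\ge c\,2^{-5j/3}(B+j)^{-A},\qquad\text{and, if $j\ge1$,}\quad
\max r\le C2^{-2j/3}(B+j)^2 .
\end{equation}
Let $N_j$ be the number of these avalanches. Their areas over $[-3,3]$ sum to at most
$\int_{-3}^3(\gamma_{w_0}-\gamma_0)\le12B$, so $N_j\le C2^{5j/3}(B+j)^{A+1}$. Hence for
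each $p\ge0$ and $i\ge1$,
\begin{equation}\label{eq:bad}
\sum_{j\le2i}\E\big[(B+i)^pN_j;\ B>i^{C_1}\big]\le C_p4^{-i}.
\end{equation}

The two estimates behind Theorem \ref{thm:NF} are the following.

\begin{prop}\label{prop:upper}
For each $p\ge0$ there is $C_p$ such that
$\E[(B+j)^pN_j]\le C_p2^{-j/3}(j+2)^{C_p}$ for all $j\ge0$.
\end{prop}

\begin{prop}[Sum rule]\label{prop:sum}
For all $k\in\R$ and $\ell>0$,
\[
\M\Big[\frac{|\hat r(k)|^2}S\Big]=\frac1{1+k^2},\qquad
\M\Big[\frac1S\int(r(t+\ell)-r(t))^2dt\Big]=1-e^{-\ell}.
\]
\end{prop}

We will use that, by stationarity, for any interval $U$ and any $f\ge0$,
\begin{equation}\label{eq:campbell}
\E\sum_{\text{avalanches at }w\in U}f(r)=|U|\ \M\Big[\int f(r(\cdot-t))\,dt\Big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:NF}]
Proposition \ref{prop:upper} gives $\sum_j\E N_j<\infty$, so $\M$ is finite. The case
$k=0$ of the sum rule is $\M[S]=1$. Below, $C_2$ is a large constant and $i$ is a large
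integer.

\medskip\noindent\textbf{Upper bound.}
Let $i=\lceil\frac35\log_2(1/s)\rceil$. The mean number of marked avalanches with
$S\le s$ is at least $w_0\M(S\le s)$. The classes $j\ge i-C_2\log i$ contribute at most
$2^{-i/3}i^C$ to it, by Proposition \ref{prop:upper}. If $C_2$ is large, then by
\eqref{eq:class} an avalanche of a lower class can have $S\le s$ only when
$B>i^{C_1}$. By \eqref{eq:bad} these contribute at most $C4^{-i}$.

\medskip\noindent\textbf{Lower bound.}
Put $\ell=2^{-i}$ and $Q(r)=S^{-1}\int_0^1(r(t+\ell)-r(t))^2dt$. By the sum rule and
\eqref{eq:campbell},
\begin{equation}\label{eq:Q}
\E\sum_{\text{marked}}Q(r)=w_0(1-e^{-\ell})\ge c\,2^{-i}.
\end{equation}
Since $r\ge0$ we have $Q(r)\le2S^{-1}\int r^2\le2\max r$. So for class $j\ge1$,
\begin{equation}\label{eq:Qshort}
Q(r)\le C2^{-2j/3}(B+j)^2 .
\end{equation}
By Proposition \ref{prop:upper}, such a class contributes at most $C2^{-j}(j+2)^C$ to
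\eqref{eq:Q}.

For class $j\le i$ we use another bound. The integrand in $Q$ is at most
$C2^{-4i/3}(B+i)^4$ by Proposition \ref{prop:geo}(i), and it vanishes outside a subset
of $[0,1]$ of measure $C2^{-j}$. With \eqref{eq:class} this gives
$Q(r)\le C2^{-4i/3+2j/3}(B+i)^{A+4}$. So this class contributes at most
$C2^{-i}2^{-(i-j)/3}i^C$.

Thus, if $C_2$ is large, the classes with $|j-i|>C_2\log i$ contribute $o(2^{-i})$ in
total. By \eqref{eq:bad} and \eqref{eq:Qshort}, so do the other classes on the event
$B>i^{C_1}$. Each remaining avalanche has $Q(r)\le2^{-2i/3}i^C$,
$S\le2^{-5i/3}i^C$, and $\inf J\in[-1,2]$. Hence \eqref{eq:Q} gives
\[
\M\big(S\le2^{-5i/3}i^C\big)\ge2^{-i/3}i^{-C}.
\]
It remains to choose the least large $i$ for which $2^{-5i/3}i^C\le s$.
\end{proof}

\subsection{Counting avalanches by a local push}

We do not yet know that $\gamma_w$ moves only by jumps, so we begin with finite
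differences.

\begin{proof}[Proof of Proposition \ref{prop:upper} and Theorem \ref{thm:step}]
Let $\epsilon=2^{-n}w_0$, with $n$ large. A \emph{bubble} is a component of
$\{\gamma_{k\epsilon}<\gamma_{(k+1)\epsilon}\}$, for some $0\le k<2^n$. Its profile is
the difference of the two paths on that component.

\medskip\noindent\textbf{Step 1: the area of short bubbles.}
Fix a smooth compactly supported $\alpha\ge0$ with $-\ddot\alpha\ge1$ on $[0,2]$. For
$\ell\le1$ put $a(t)=\ell^2\alpha(t/\ell)$ and $\phi=a-\ddot a$. Then
\[
\phi\ge1\text{ on }[0,2\ell],\qquad \sup|\phi|\le C,\qquad
\ip\phi{G*\phi}=\int(a^2+\dot a^2)\le C\ell^3 .
\]
Let $\lambda=2\epsilon$, with $n$ so large that $\lambda\sup|\phi|\le w_0$. Take
finitely many bubbles between $\gamma_0$ and $\gamma_\epsilon$ which are contained in
$[0,2\ell]$, and let $\Sigma$ be their total area. Let $\eta$ equal $\gamma_\epsilon$ on
these bubbles and $\gamma_0$ elsewhere. We compute energies between two pinch points
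that enclose the support of $\phi$. Since $\gamma_\epsilon$ is optimal for $H_\epsilon$
on each bubble, $H_0(\eta)\ge H_0(\gamma_0)-2\epsilon\Sigma$. The optimality of
$\gamma_{\lambda\phi}$ and of $\gamma_0$ now gives
\[
2\lambda\ip\phi{\gamma_{\lambda\phi}-\eta}\ge H_0(\eta)-H_0(\gamma_{\lambda\phi})
\ge H_0(\eta)-H_0(\gamma_0)\ge-2\epsilon\Sigma .
\]
As $\ip\phi{\eta-\gamma_0}\ge\Sigma$, we get
$\ip\phi{\gamma_{\lambda\phi}-\gamma_0}\ge\Sigma/2$. This bound extends to the total
area of all such bubbles. By Proposition \ref{prop:gs}(iii), its left side has mean
$\lambda\ip\phi{G*\phi}\le C\epsilon\ell^3$.

Every bubble of length at most $\ell$ that meets $[0,2]$ is contained in one of
$C/\ell$ fixed translates of $[0,2\ell]$. Summing over these and over $k$, we conclude
that such bubbles have mean total area at most $C\ell^2$, uniformly in $n$.

\medskip\noindent\textbf{Step 2: the number of bubbles.}
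Define classes for the bubbles meeting $[0,2]$ as we did for avalanches. Let $N_j^n$ be
the number in class $j$, and $Y_j^n$ their total area over $[-3,3]$. Then
$Y_j^n\le12B$, and $\E Y^n_j\le C4^{-j}$ by Step 1. The first bound in \eqref{eq:class}
also holds for bubbles, so $N_j^n\le C2^{5j/3}(B+j)^AY_j^n$. Splitting according to
whether $B\le(j+2)^{C_1}$, we obtain
\begin{equation}\label{eq:Nn}
\E[(B+j)^pN_j^n]\le C_p2^{-j/3}(j+2)^{C_p}.
\end{equation}

\medskip\noindent\textbf{Step 3: passing to the limit.}
The number of $k$ for which $\gamma_{k\epsilon}$ and $\gamma_{(k+1)\epsilon}$ differ on
$[0,2]$ is non-decreasing in $n$. It is at most $\sum_jN_j^n$, whose mean is bounded by
\eqref{eq:Nn}. So it is almost surely bounded. By monotonicity,
$w\mapsto\gamma_w|_{[0,2]}$ takes finitely many values on $[0,w_0)$. By stationarity the
same holds for all bounded ranges of $w$ and $t$. Together with Lemma
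\ref{lem:nondeg}, this proves Theorem \ref{thm:step}.

Finally, fix pinch points enclosing $[0,2]$. For large $n$, each grid interval contains
the location of at most one avalanche between them. The bubbles between them are then
exactly these avalanches, so $N_j^n=N_j$. Fatou's lemma and \eqref{eq:Nn} complete the
proof.
\end{proof}

\subsection{The sum rule}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
By Theorem \ref{thm:step}, $\gamma_1(0)-\gamma_0(0)$ is the sum of $r(0)$ over the
avalanches at $w\in(0,1]$. Its mean is $1$, so \eqref{eq:campbell} gives $\M[S]=1$.

Let $\phi$ be continuous and compactly supported with $\sup|\phi|\le1$, and let
$U=[0,w_0/2]$. We take $\lambda\to0$ along a sequence in $(0,w_0/4)$. Almost surely
$\gamma_{w+\lambda\phi}$ is defined for almost every $w$, and we may set
\[
X_\lambda=\frac1\lambda\int_U\ip\phi{\gamma_{w+\lambda\phi}-\gamma_w}\,dw .
\]
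Proposition \ref{prop:gs}(ii) gives
\begin{equation}\label{eq:sandwich}
\gamma_{w-2\lambda}\le\gamma_{w+\lambda\phi}\le\gamma_{w+2\lambda}.
\end{equation}
Hence $|X_\lambda|\le4\ip{|\phi|}{\gamma_{w_0}-\gamma_{-w_0}}$, which is integrable. By
Proposition \ref{prop:gs}(iii), $\E X_\lambda=|U|\ip\phi{G*\phi}$.

We now compute the limit of $X_\lambda$. Work between two pinch points enclosing the
support of $\phi$. Finitely many avalanches with $|w|<w_0$ lie there, and almost surely
none occurs at an endpoint of $U$. By \eqref{eq:sandwich}, the integrand vanishes unless
$w$ is within $2\lambda$ of one of them. Consider one at $w_*\in U$, with profile $r$
and size $S$, and write $D=\ip\phi r$, so that $|D|\le S$. Put $w=w_*+\lambda u$ with
$|u|\le2$. For small $\lambda$ we have $\gamma_w=\gamma_{w_*-}+\mathbf 1[u\ge0]\,r$.

The path $\gamma_{w+\lambda\phi}$ maximizes $H_{w_*}+2\lambda\ip{u+\phi}{\cdot}$, while
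$\gamma_{w_*-}$ and $\gamma_{w_*}$ maximize $H_{w_*}$. So its pairing with $u+\phi$ is
at least that of either of them. By Lemmas \ref{lem:compact} and \ref{lem:nondeg}, each
of its limit points as $\lambda\to0$ is one of these two paths. Thus for $u\ne-D/S$ it
converges to $\gamma_{w_*-}+\mathbf 1[uS+D>0]\,r$. The contribution of this avalanche to
$X_\lambda$ therefore tends to
\[
\int_{-2}^2D\,\big(\mathbf 1[u>-D/S]-\mathbf 1[u\ge0]\big)\,du=\frac{D^2}S .
\]
By dominated convergence and \eqref{eq:campbell},
\[
\M\Big[\frac1S\int\ip\phi{r(\cdot-t)}^2dt\Big]=\ip\phi{G*\phi}.
\]
Write $f(k)=\M[|\hat r(k)|^2/S]$. Since $|\hat r|^2/S\le S$, this function is bounded
and continuous, and it is even. By Plancherel's theorem the last identity reads
$\int|\hat\phi|^2f=\int|\hat\phi|^2(1+k^2)^{-1}$. Take $\phi(t)=\chi(t/T)\cos(kt)$ for a
smooth bump $\chi$, and let $T\to\infty$. This gives $f(k)=(1+k^2)^{-1}$. The second
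formula follows from Plancherel's theorem again, as
$\frac1{2\pi}\int\frac{2-2\cos k\ell}{1+k^2}\,dk=1-e^{-\ell}$.
\end{proof}

\section{The cusp of the force correlator}\label{sec:cusp}

The main point is a decay of correlations in time which remains useful after dividing
by a small displacement $w$.

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
For $|t|\ge10$ put $N=\lfloor|t|/2\rfloor$. For fixed $u\in[0,w_0]$, let
$\tilde\gamma_u(0)=\gamma_u^N(0)$. Define $\tilde\gamma_u(t)$ in the same way from the
interval $[t-N,t+N]$. The variables at time $0$ are independent of those at time $t$,
and all are tame. Let $\mathcal E$ be the event that $\mathcal P_N$ and its translate by
$t$ both hold. Then $\PP[\mathcal E^c]\le Ce^{-|t|^c}$, and on $\mathcal E$ we have
$\tilde\gamma_u=\gamma_u$ at both times.

This approximation for $\gamma_0(0)$, and its spatial translate for $\gamma_w(t)-w$,
give $|\Cov(\gamma_0(0),\gamma_w(t))|\le Ce^{-|t|^c}$ for all $w$. So $\Delta$ is well
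defined, and it is even by stationarity. For $0<w\le w_0$ put
$X_k=\gamma_{(k+1)w}-\gamma_{kw}$ and $n=\lfloor w_0/w\rfloor$, so that $nw\ge w_0/2$.
By stationarity,
\[
\frac{2(\Delta(0)-\Delta(w))}w=\int K_w(t)\,dt,\qquad
K_w(t)=\frac1{nw}\sum_{k=0}^{n-1}\Cov(X_k(0),X_k(t)).
\]

We first find the pointwise limit. The $X_k$ are non-negative with mean $w$, so
$\sum_kX_k(0)X_k(t)$ is bounded by the integrable variable
$Z=(\gamma_{w_0}-\gamma_0)(0)\,(\gamma_{w_0}-\gamma_0)(t)$. By Theorem \ref{thm:step},
as $w\to0$ the sum converges to $\sum r(0)r(t)$, taken over the avalanches in
$(0,w_0)$. Hence $K_w$ is uniformly bounded, and
\[
\lim_{w\to0}K_w(t)=\frac1{w_0}\E\sum r(0)r(t).
\]
By \eqref{eq:campbell}, the integral of this limit over $t$ is $\M[S^2]$.

It remains to dominate $K_w$ for $|t|\ge10$. Define $\tilde X_k$ and $\tilde Z$ using
$\tilde\gamma$. By Lemmas \ref{lem:order} and \ref{lem:tilt}, $\tilde X_k\ge0$ and
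$\E\tilde X_k=w(1-1/\cosh N)$ at both times. By independence,
\[
nw\,K_w(t)=\E\sum_k\big(X_k(0)X_k(t)-\tilde X_k(0)\tilde X_k(t)\big)
+nw^2\big((1-1/\cosh N)^2-1\big).
\]
The first sum vanishes on $\mathcal E$, and is at most $Z+\tilde Z$ in absolute value.
The Cauchy--Schwarz inequality gives $|K_w(t)|\le Ce^{-|t|^c}$, uniformly in $w$.
Dominated convergence now proves the expansion and shows that $\M[S^2]<\infty$.
Positivity follows from $\M[S]=1$.
\end{proof}

\section{Convergence of the lattice avalanches}\label{sec:lpp}

\begin{proof}[Proof of Theorem \ref{thm:lpp}]
We use the coupling of Theorem \ref{thm:DV}. Apply Lemma \ref{lem:pinch} to finitely
many spatial translates of $\cL$. Almost surely, for all large $N$ and all
$w\in[0,1]$, every optimizer from $(0,-N)$ to $(0,N)$ then agrees on $[-T,T]$ with a
ground state for $w$. Fix such an $N$. All paths below have these two endpoints.

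\medskip\noindent\textbf{Step 1: compactness.}
Fix $M>0$ and $h\in(0,1]$. Let $p=(x,s)$ and $q=(y,t)$ be rescaled lattice points in
$[-M,M]\times[-N,N]$, with $s\le t$. Shift $p$ back and $q$ forward in time by
$\lfloor hn\rfloor/n$, to get $p^-$ and $q^+$. By the reverse triangle inequality,
Theorem \ref{thm:DV} and \eqref{eq:shape}, for large $n$ and uniformly in $p,q$,
\[
\cL_n(p;q)\le\cL_n(p^-;q^+)-\cL_n(p^-;p)-\cL_n(q;q^+)
\le C_*\log^2(2+M)-\frac{(x-y)^2}{t-s+2h}.
\]
The random constant $C_*$ does not depend on $M$ or $h$.

Let $\xi_n$ be lattice paths with $\|\xi_n\|_n$ bounded below. Splitting $\xi_n$ when it
first comes within one step of $\pm M$, for a large $M$, shows that these paths are
uniformly bounded. Splitting at two times and letting $h\to0$ shows that they are
equicontinuous. If $\xi_n\to\xi$ along a subsequence, then splitting along an arbitrary
fixed partition gives $\limsup\|\xi_n\|_n\le\|\xi\|$.

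\medskip\noindent\textbf{Step 2: limits are optimal.}
Let $w_n\to w$ in $[0,1]$. Lattice geodesics are bounded by Step 1. Comparing with them
shows that $\|\Gamma_{w_n}^{n,N}\|_n$ is bounded below. Pass to a subsequence along
which $\Gamma_{w_n}^{n,N}\to\xi$.

Let $\eta$ be an optimizer for $w$, and take a partition $(t_i)$ of mesh $h$. Join
lattice points nearest to $(\eta(t_i),t_i)$ by lattice geodesics. The weights of the
resulting paths converge to a number at least $\|\eta\|$. By Step 1 these paths have a
limit point $\eta_h$ along our subsequence. It agrees with $\eta$ at the times $t_i$ and
satisfies $\|\eta_h\|\ge\|\eta\|$. Comparing them with $\Gamma^{n,N}_{w_n}$ gives
\[
\|\xi\|-\int(\xi-w)^2\ge\|\eta\|-\int(\eta_h-w)^2 .
\]
By \eqref{eq:holder} the paths $\eta_h$ are equicontinuous, so $\eta_h\to\eta$ as
$h\to0$. Thus $\xi$ is optimal for $w$.

\medskip\noindent\textbf{Step 3: the jumps.}
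Let $w_1<\dots<w_k$ be the jumps of $w\mapsto\gamma_w|_{[-T,T]}$ in $[0,1]$. Almost
surely they lie in $(0,1)$. Let $\eta_0\le\dots\le\eta_k$ be its distinct values. By
Theorem \ref{thm:step}, the ground states for $w_i$ restrict to $\eta_{i-1}$ and
$\eta_i$ only. By Step 2, uniformly in $w$, the path $\Gamma_w^{n,N}|_{[-T,T]}$ is within
$o(1)$ of the restriction of a ground state for some $w'=w+o(1)$. The proof of Lemma
\ref{lem:order} shows that $\Gamma_w^{n,N}$ is non-decreasing in $w$. So it passes from
near $\eta_{i-1}$ to near $\eta_i$ exactly once, at a location $w_i+o(1)$. This is
convergence in the $J_1$ topology.
\end{proof}

\section{Regularity and coalescence of optimal paths}\label{sec:geo}

In this section we prove Proposition \ref{prop:geo}. We take $b$ large and work on the
event $R\le b$. Let $\gamma$ be as in the proposition. Geodesics between its points are
bounded by $Cb$, by Lemma \ref{lem:compact}. Comparing $\gamma$ with them shows that it
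is nearly geodesic:
\begin{equation}\label{eq:near}
\|\gamma|_{[s,t]}\|\ge\cL(\gamma(s),s;\gamma(t),t)-Cb^2(t-s),\qquad -5\le s<t\le5 .
\end{equation}
Also, for points in $[-2b,2b]\times[-5,5]$ at time distance $h$ or $2h$, where $h\le1$,
the right side of \eqref{eq:shape} is at most $Ch^{1/3}\Lambda(h)^3$.

\subsection{Modulus of continuity}

\begin{proof}[Proof of Proposition \ref{prop:geo}(i)]
Let $s\in[-3,3]$ and $h\le1$. Apply \eqref{eq:near} on $[s,s+2h]$, bound its left side
by splitting at $s+h$, and use \eqref{eq:shape}. This gives
\[
\frac{(\gamma(s+2h)-2\gamma(s+h)+\gamma(s))^2}{2h}\le Ch^{1/3}\Lambda(h)^3 .
\]
Therefore
\[
|\gamma(s+h)-\gamma(s)|\le\tfrac12|\gamma(s+2h)-\gamma(s)|+Ch^{2/3}\Lambda(h)^{3/2}.
\]
Iterate until the time step lies in $(1,2]$, where the increment is at most $2b$. We
obtain $|\gamma(s+h)-\gamma(s)|\le2bh+Ch^{2/3}\Lambda(h)^{3/2}$, which suffices for
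large $b$.
\end{proof}

\subsection{Disjoint paths must separate}

We cut a long thin pair of paths into blocks. On each block the gap $g$ between two
nearby mesh points must be small. By Lemma \ref{lem:gap}, the cost of this exceeds the
entropy of choosing the next mesh point.

\begin{proof}[Proof of Proposition \ref{prop:geo}(ii)]
Fix a dyadic $\ell\le1$, and set
\[
\Lambda=\Lambda(\ell),\qquad n=\lceil\Lambda\rceil,\qquad
\tau=\ell\Lambda^{-90},\qquad\delta=\tau\Lambda^{-90}.
\]
Since $b$ is large, $\Lambda(\delta\Lambda^{-4})\le2\Lambda$ and $(n+2)\tau\le\ell$. For
a dyadic interval $[t_0,t_0+\ell]\subset[-3,3]$, let $t_k=t_0+k\tau$. The \emph{mesh
points} are the $(x,t_k)$ with $x\in\delta^{2/3}\Z\cap[-2b,2b]$ and $1\le k\le n+1$.
Over all dyadic intervals of length $\ell$, there are at most $e^{3\Lambda}$ of them.

At each mesh point $(x,t_k)$, apply Lemma \ref{lem:two}, centered at $x$ and rescaled to
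each of $[t_k-\delta,t_k]$ and $[t_k,t_k+\delta]$. Except with probability
$Ce^{3\Lambda-c\Lambda^2}$, all the resulting copies of $R_2$ are at most $\Lambda^2$.
We assume that this is the case.

Suppose that $0<\gamma'-\gamma\le\delta^{2/3}$ throughout $[t_0,t_0+\ell]$. Let
$q_k=(x_k,t_k)$ be a mesh point nearest to $(\gamma(t_k),t_k)$. By (i), both paths are
within $C\delta^{2/3}\Lambda^2$ of $x_k$ during $[t_k-\delta,t_k+\delta]$, and
\begin{equation}\label{eq:step}
|x_{k+1}-x_k|\le C\tau^{2/3}\Lambda^2 .
\end{equation}
For $1\le k\le n$, let $\sigma_k$ and $\sigma'_k$ be the lengths of $\gamma$ and
$\gamma'$ on $[t_k+\delta,t_{k+1}-\delta]$.

Extend these two pieces to a disjoint pair of paths from $q_k$ to $q_{k+1}$. By the
bound on the copies of $R_2$, this can be done at a cost $C\delta^{1/3}\Lambda^4$, so
\[
\cL_2((x_k,x_k),t_k;(x_{k+1},x_{k+1}),t_{k+1})\ge
\sigma_k+\sigma_k'-C\delta^{1/3}\Lambda^4 .
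\]
In the other direction, the reverse triangle inequality and \eqref{eq:shape} give
\[
\cL(q_k;q_{k+1})\le
\cL\big(\gamma(t_k-\delta),t_k-\delta;\gamma(t_{k+1}+\delta),t_{k+1}+\delta\big)
+C\delta^{1/3}\Lambda^4 .
\]
Apply \eqref{eq:near} to the right side, noting that $b^2\tau\le\delta^{1/3}$, and bound
the two end pieces of $\gamma$ of duration $2\delta$ by \eqref{eq:shape}. We get
$\cL(q_k;q_{k+1})\le\sigma_k+C\delta^{1/3}\Lambda^4$. The same holds with $\sigma_k'$.
Therefore
\begin{equation}\label{eq:smallgap}
g(q_k;q_{k+1})\le C\delta^{1/3}\Lambda^4=C\tau^{1/3}\Lambda^{-26},\qquad1\le k\le n .
\end{equation}

For a fixed sequence of mesh points, the $n$ events in \eqref{eq:smallgap} are
independent. Each has probability at most $C\Lambda^{-65}$, by Lemmas \ref{lem:two} and
\ref{lem:gap}. Given $x_k$, the bound \eqref{eq:step} leaves at most $C\Lambda^{62}$
choices for $x_{k+1}$. So the probability that some sequence satisfies \eqref{eq:step}
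and \eqref{eq:smallgap} is at most $e^{3\Lambda}(C\Lambda^{-3})^n$. For large $b$, the two
exceptional probabilities add up to at most $e^{-\Lambda}=e^{-b}\ell$. Summed over dyadic
$\ell$, this is at most $2e^{-b}$.

Now exclude these events, and let $\gamma<\gamma'$ on an open interval $J$ of length
$h\le1$. It contains a closed dyadic interval of length $\ell\in[h/4,h/2)$. At some time
in that interval, $\gamma'-\gamma>\delta^{2/3}$. By (i), the difference stays above
$\delta^{2/3}/2$ on an adjacent subinterval of length $\delta\Lambda^{-4}$. Hence
\[
\int_J(\gamma'-\gamma)\ge\tfrac12\delta^{5/3}\Lambda^{-4}
=\tfrac12\ell^{5/3}\Lambda^{-304}\ge h^{5/3}\Lambda(h)^{-305}
\]
for large $b$, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBM} L. Balents, J.-P. Bouchaud and M. M\'ezard. The large scale energy
landscape of randomly pinned objects. \emph{J. Phys. I France} 6 (1996), 1007.
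\bibitem{BHS} R. Basu, C. Hoffman and A. Sly. Nonexistence of bigeodesics in planar
exponential last passage percolation. \emph{Comm. Math. Phys.} 389 (2022).
\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape.
\emph{Acta Math.} 229 (2022).
\bibitem{DV} D. Dauvergne and B. Vir\'ag. The scaling limit of the longest increasing
subsequence. arXiv:2104.08210.
\bibitem{DZ} D. Dauvergne and L. Zhang. Disjoint optimizers and the directed landscape.
arXiv:2102.00954.
\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas and R. Peled. Minimal surfaces in random
environment. arXiv:2401.06768.
\bibitem{F} D. S. Fisher. Interface fluctuations in disordered systems: $5-\epsilon$
expansion and failure of dimensional reduction. \emph{Phys. Rev. Lett.} 56 (1986), 1964.
\bibitem{GH} S. Ganguly and A. Hammond. The geometry of near ground states in Gaussian
polymer models. arXiv:2010.05836.
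\bibitem{GZ} S. Ganguly and L. Zhang. Discrete geodesic local time converges under KPZ
scaling. arXiv preprint, 2022.
\bibitem{Ham} A. Hammond. Exponents governing the rarity of disjoint polymers in
Brownian last passage percolation. \emph{Proc. Lond. Math. Soc.} 120 (2020).
\bibitem{HF} T. Hwa and D. S. Fisher. Anomalous fluctuations of directed polymers in
random media. arXiv:cond-mat/9309016.
\bibitem{LD} P. Le Doussal. Exact results and open questions in first principle
functional RG. arXiv:0809.1192.
\bibitem{LMW} P. Le Doussal, A. A. Middleton and K. J. Wiese. Statistics of static
avalanches in a random pinning landscape. arXiv:0803.1142.
\bibitem{LW} P. Le Doussal and K. J. Wiese. Size distributions of shocks and static
avalanches from the functional renormalization group. arXiv:0812.1893.
\bibitem{MLW} A. A. Middleton, P. Le Doussal and K. J. Wiese. Measuring functional
renormalization group fixed-point functions for pinned manifolds.
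\emph{Phys. Rev. Lett.} 98 (2007), 155701.
\bibitem{NF} O. Narayan and D. S. Fisher. Threshold critical dynamics of driven
interfaces in random media. \emph{Phys. Rev. B} 48 (1993), 7030.
\bibitem{SZ} D. Sornette and D. Zaccagnino. Predictable dragon kings amid scale-free
avalanches in random directed polymers. arXiv:2612.30712.
\end{thebibliography}

\appendix
\section{The gap between the top two Airy points}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
We may assume that $\epsilon$ is small. The Airy point process is determinantal with
kernel $\ip{f_x}{f_y}$, where $f_x=\mathrm{Ai}(x+\cdot)\in L^2(0,\infty)$. Its two-point
intensity is
\[
\|f_x\|_2^2\|f_y\|_2^2-\ip{f_x}{f_y}^2\le\|f_x\|_2^2\,\|f_x-f_y\|_2^2 .
\]
Let $u=\log(1/\epsilon)$. By the classical bounds on $\mathrm{Ai}$ and $\mathrm{Ai}'$,
for $x\ge-u$ and $|x-y|\le1$ the right side is at most
$Cu^2e^{-\max(x,0)}(x-y)^2$. So the mean number of pairs of points within distance
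$\epsilon$, the larger of which exceeds $-u$, is at most $Cu^3\epsilon^3$. The lower tail
of the Tracy--Widom law gives $\PP[\cA_1\le-u]\le Ce^{-cu^3}$. The sum of these two
bounds is at most $C\epsilon^{5/2}$.
\end{proof}

\end{document}
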